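# Classification of reductive dual pairs in the simple Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the reductive dual pairs in every finite dimensional simple complex Lie superalgebra. This extends the classification of Merino and Salmasian from the orthosymplectic series to the whole of Kac's list, including the exceptional algebras and the Cartan series. All of our conditions are necessary and sufficient. In contrast with Lie algebras, continuous families of reductive dual pairs occur, precisely in $\mathfrak{psl}(n|n)$ for $n\ge2$, $\mathfrak{psq}(n)$ for $n\ge4$, $W(n)$ for $n\ge3$ and $S(n)$ for $n\ge6$.

## 1. Introduction

Two subalgebras of a Lie superalgebra form a *dual pair* when each is the supercommutant of the other. Howe classified the reductive dual pairs in a symplectic group [H]. Rubenthaler treated all complex reductive Lie algebras [R], and explicit lists for the exceptional ones were given by Gaetz [G1]. For Lie superalgebras, the following is known.

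**Theorem 1.1** (Merino–Salmasian [MS]). *A dual pair in the complex Lie superalgebra $\mathfrak{spo}(E)$ whose members act semisimply on $E$ is an orthogonal sum of pairs of the types $(\mathfrak{spo},\mathfrak{osp})$, $(\mathfrak{pe},\mathfrak{pe})$, $(\mathfrak{gl},\mathfrak{gl})$ and $(\mathfrak q,\mathfrak q)$.*

That paper also treats the real orthosymplectic algebras and proves a double commutant theorem. For other ambient superalgebras we know only of examples. Leites and Shchepochkina [LS] exhibited tensor product pairs in periplectic algebras and pointed to further examples in linear, queer and Hamiltonian algebras. Seo [S] computed the supercommutants of the copies of $\mathfrak{osp}(1|2)$ attached to minimal nilpotent elements of $G(3)$ and $F(4)$.

Here we solve the classification problem for all simple complex Lie superalgebras. Several kinds of pairs appear that are absent from Theorem 1.1. In $\mathfrak{psl}(n|n)$ and $\mathfrak{psq}(n)$, the two members may commute only up to scalars on the natural module, and such pairs depend on tuples of quadratic forms. This is an infinitesimal counterpart of a phenomenon known for disconnected subgroups of $PGL(n,\mathbb C)$ [G2]. Tuples of quadratic forms also govern $W(n)$ and $S(n)$. In $G(3)$, two copies of $\mathfrak{osp}(1|2)$ form a dual pair.

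## 2. Main results

All spaces are complex, finite dimensional and $\mathbb Z_2$-graded. We write $\mathcal C(\mathfrak h)$ for the supercommutant of $\mathfrak h$ in the ambient algebra $\mathfrak s$, and $x^2=\frac12[x,x]$ for odd $x$.

By [K], a simple Lie superalgebra with nonzero odd part occurs in the following table. It acts faithfully by derivations on the indicated superalgebra $R$.

| $\mathfrak s$ | $R$ |
|---|---|
| $\mathfrak{spo}(E)$; $\mathfrak{spe}(n)$, $n\ge3$ | $\operatorname{End}(E)$, with the superinvolution $*$ of the form |
| $\mathfrak{sl}(m\vert n)$, $m\ne n$; $\mathfrak{psl}(n\vert n)$, $n\ge2$ | $\operatorname{Mat}(m\vert n)$; $\operatorname{Mat}(n\vert n)$ |
| $\mathfrak{psq}(n)$, $n\ge3$ | the queer matrix superalgebra $Q(n)$ |
| $D(2,1;\alpha)$, $G(3)$, $F(4)$ | $\mathfrak s$ |
| $W(n)$, $n\ge3$; $S(n)$, $n\ge4$; $\tilde S(n)$, $n\ge4$ even; $H(n)$, $n\ge5$ | the Grassmann algebra $\Lambda(n)$ |

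Let $K$ be the identity component of the automorphism group of $R$, or of $(R,*)$ in the first row. A cocharacter of $K$ defines a $\mathbb Z$-grading of $\operatorname{Der}R$.

**Definition 2.1.** A subalgebra $\mathfrak h\subseteq\mathfrak s$ is *reductive* if there is a torus $T\subseteq K$ fixing $\mathfrak h$ pointwise such that, for every cocharacter commuting with $T$,
$$\mathfrak h\subseteq(\operatorname{Der}R)^{\ge0}\ \Longrightarrow\ \mathfrak h\subseteq(\operatorname{Der}R)^0 .$$
We then say that $T$ is *adapted*. A dual pair is *reductive* if both members are.

This transposes Richardson's strong reductivity [Ri] to our setting. For a semisimple Lie algebra it gives the usual reductive subalgebras. For the matrix series it means that the natural module is semisimple (Lemma 3.1), which is the definition in [MS]. For the Cartan series, all gradings of $\Lambda(n)$ are allowed, whether or not they preserve $\mathfrak s$.

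### The orthosymplectic and periplectic series

If $U$ carries a nondegenerate homogeneous $(\pm1)$-supersymmetric form, let $\mathfrak g(U)$ be the orthosymplectic or periplectic algebra preserving it. A *standard pair* $(\hat{\mathfrak h},\hat{\mathfrak h}')$ in $\mathfrak g(E)$ is an orthogonal sum of pairs of two kinds.

- **Type I:** $(\mathfrak g(U),\mathfrak g(W))$ acting on $U\otimes W$ with the product form.
- **Type II:** $(\mathfrak{gl}_{\mathbb D}(U),\mathfrak{gl}_{\mathbb D}(W))$ acting on $M\oplus M^\vee$. Here $M=U\otimes_{\mathbb D}W$ and $M^\vee$ are dual isotropic subspaces, and $\mathbb D=\mathbb C$ or $Q(1)$.

Let $\chi$ be the supertrace of $\hat{\mathfrak h}$ on $E$. Call $\hat{\mathfrak h}$ *admissible* if the following hold.

1. Its Type I factors include no $\mathfrak o(2)$, no $\mathfrak{pe}(1)$, and at most one $\mathfrak o(1)=0$.
2. The character $\chi$ is not a nonzero multiple of $\varepsilon$, of $\varepsilon\pm\varepsilon'$, or of the trace of a factor $\mathfrak{gl}(2)$. Here $\varepsilon,\varepsilon'$ are the traces of distinct factors $\mathfrak{gl}(1)$.

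Condition 2 is automatic when the form on $E$ is even.

**Theorem 2.2.** *The reductive dual pairs in $\mathfrak s=\mathfrak{spo}(E)$ or $\mathfrak{spe}(n)$ are exactly the pairs $(\hat{\mathfrak h}\cap\mathfrak s,\hat{\mathfrak h}'\cap\mathfrak s)$, where $(\hat{\mathfrak h},\hat{\mathfrak h}')$ is standard and both members are admissible.*

### The linear and queer series

Let $\tau$ be the supertrace on $R=\operatorname{Mat}(m|n)$, or the odd trace on $R=Q(n)$. A *Clifford datum* consists of:

- nonzero orthogonal even idempotents $e_1,\dots,e_p$ with sum $1$;
- an odd space $V$, possibly zero, with nondegenerate quadratic forms $q_1,\dots,q_p$;
- factorizations $e_iRe_i=A_i\otimes\operatorname{Cl}(V,q_i)\otimes B_i$, with $A_i,B_i$ simple superalgebras.

Put $A=\bigoplus A_i$ and $B=\bigoplus B_i$. Embed $V$ diagonally in $R$, and set
$$V^\vee=\Big\{y\in\bigoplus_iVe_i:\ [y,V]\subseteq\mathbb C1\Big\}\cong V^*.$$
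The roles of $(A,V^\vee)$ and $(B,V)$ are symmetric.

When $\tau(1)=0$, call $A$ *degenerate* in the following cases, and define degeneracy of $B$ symmetrically.

- **(D1)** $A\cong Q(1)$.
- **(D2)** $\mathfrak s=\mathfrak{psl}(n|n)$, $\tau(A)\neq0$, and either $A\cong\operatorname{Mat}(1|1)$ or $\tau|_A$ is supported on two one-dimensional factors.
- **(D3)** $\mathfrak s=\mathfrak{psq}(n)$, $A=Q(1)\times Q(1)$, and $\tau(c_1)=\pm\tau(c_2)\ne0$, where $c_i\in A_i$ is odd and $c_i^2=e_i$.
- **(D4)** $\mathfrak s=\mathfrak{psq}(n)$, $\tau|_A$ is nonzero and supported on one factor $A_i\cong Q(1)$, and either $B_i\ne\mathbb C$ or $\tau(B)\ne0$.

**Theorem 2.3.** *For $m\ne n$, the reductive dual pairs in $\mathfrak{sl}(m|n)$ are exactly the pairs $(A\cap\ker\tau,B\cap\ker\tau)$ given by Clifford data with $V=0$. In $\mathfrak{psl}(n|n)$ and $\mathfrak{psq}(n)$ they are exactly the images of the pairs*
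$$\big((A+V^\vee)\cap\ker\tau,\ (B+V)\cap\ker\tau\big),$$
*where $\tau(V)=\tau(V^\vee)=0$ and neither $A$ nor $B$ is degenerate.*

### The exceptional algebras

These decompose as follows under commuting copies $X_i$ of $\mathfrak{sl}_2$. Irreducible modules are denoted by their dimensions.

| $\mathfrak s$ | $\mathfrak s_{\bar0}$ | $\mathfrak s_{\bar1}$ |
|---|---|---|
| $D(2,1;\alpha)$ | $X_1+X_2+X_3$ | $(2,2,2)$ |
| $G(3)$ | $X_1+G_2=X_1+X_2+X_3+(1,4,2)$ | $(2,2,2)+(2,3,1)$ |
| $F(4)$ | $X_1+\mathfrak{so}_7=X_1+\dots+X_4+(1,3,2,2)$ | $(2,2,2,1)+(2,2,1,2)$ |

Write $X_{jk}$ and $X_{jkl}$ for diagonal subalgebras. We use the following copies of $\mathfrak{osp}(1|2)$.

- For $\{i,j,k\}=\{1,2,3\}$, $O_i$ is the sum of $X_i$ and the $X_{jk}$-invariants in the first summand of $\mathfrak s_{\bar1}$.
- In $F(4)$, $O_4=X_4+(2,2,1,2)^{X_{12}}$.
- In $G(3)$, $O_{12}$ is the sum of $X_{12}$ and its doublet in $(2,3,1)$.

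A *Levi subalgebra* is the supercommutant of an even toral subalgebra.

**Theorem 2.4.** *Let $\mathfrak s$ be exceptional.*

1. *A proper Levi subalgebra is a direct sum $\mathfrak z\oplus\bigoplus\mathfrak l_j$, where $\mathfrak z$ is abelian and each $\mathfrak l_j$ is $\mathfrak{gl}(1|1)$ or simple of smaller rank. The reductive dual pairs with $(\mathfrak h\cap\mathfrak h')_{\bar0}\ne0$ are exactly the pairs $(\mathfrak z+\sum\mathfrak h_j,\ \mathfrak z+\sum\mathfrak h_j')$, where $(\mathfrak h_j,\mathfrak h'_j)$ is a reductive dual pair in $\mathfrak l_j$.*
2. *Up to conjugacy and order, the remaining reductive dual pairs are $(\mathfrak s,0)$ and the following.*

| $\mathfrak s$ | purely even pairs | other pairs |
|---|---|---|
| $D(2,1;\alpha)$ | $(X_i,X_j+X_k)$ | $(O_i,X_{jk})$ |
| $G(3)$ | $(X_1,G_2)$, $(X_1+X_3,X_2)$ | $(\mathfrak{osp}(3\vert 2),X_3)$, $(O_1,\mathfrak{sl}_3)$, $(O_2,X_{13})$, $(O_3,O_{12})$ |
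| $F(4)$ | $(X_1,\mathfrak{so}_7)$, $(X_1+X_2,X_3+X_4)$, $(X_1+X_3,X_2+X_4)$, $(X_1+X_3+X_4,X_2)$ | $(D(2,1;2),X_4)$, $(\mathfrak{sl}(2\vert 1),\mathfrak{sl}_3)$, $(O_1,G_2)$, $(O_1+X_4,X_{23})$, $(O_2+X_4,X_{13})$, $(O_2,X_{13}+X_4)$, $(O_3+O_4,X_{12})$, $(O_3,O_4+X_{12})$ |

The reductive dual pairs of $\mathfrak{gl}(1|1)$ needed in part 1 are $(\mathfrak{gl}(1|1),\mathbb C)$, $(\mathfrak q(1),\mathfrak q(1))$, and the Cartan subalgebra paired with itself.

### The Cartan series

Divide the generators of $\Lambda(n)$ into
$$x_1,\dots,x_r,\qquad y_1,\dots,y_{r'},\qquad z_1,\dots,z_c,$$
and a basis $\eta$ of $\bigoplus_{i=1}^p\mathbb C^{a_i}\otimes\mathbb C^{b_i}$, where $a_i,b_i\ge1$. Let $A=\bigoplus\mathfrak{gl}(a_i)$ and $B=\bigoplus\mathfrak{gl}(b_i)$ act by linear vector fields in $\eta$. Let $e_i$ be the Euler field of the $i$-th block, and put $e=\sum e_i$.

Choose quadratic forms $q_1,\dots,q_p$ on $\mathbb C^c$ with **no common zero other than $0$**. In particular, $c=0$ if $p=0$. Using their symmetric matrices, set
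$$Q_j=\partial_{z_j}+\sum_{i,k}q_i(j,k)z_ke_i,\qquad D_j=\partial_{z_j}-\sum_{i,k}q_i(j,k)z_ke_i .$$
These have the form of the supercharges and covariant derivatives of supersymmetry, and $[Q_j,D_k]=0$. Hence the subalgebras
$$\hat{\mathfrak h}=W(x)+\Lambda(x)\big(A+\langle Q_j\rangle\big),\qquad \hat{\mathfrak h}'=W(y)+\Lambda(y)\big(B+\langle D_j\rangle\big)\tag{2.1}$$
supercommute. We write $\tilde H(r)$ for the algebra of all Hamiltonian fields in $r$ variables.

**Theorem 2.5.** *Up to a change of coordinates, the reductive dual pairs with both members nonzero are exactly the following.*

1. *In $W(n)$: the pairs (2.1), with $r,r'\ge2$ if $p=0$.*
2. *In $S(n)$ and $\tilde S(n)$:*
   - *(a) The pairs acting in two complementary sets of variables, each member being an $S(k)$ with $k\ge3$ or an $\tilde S(k)$ with $k\ge2$ even. The ambient algebra is $\tilde S(n)$ if both members are of type $\tilde S$, and $S(n)$ otherwise.*
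   - *(b) In both algebras, the pairs $(A\cap\mathfrak{sl}_n,B\cap\mathfrak{sl}_n)$ with $r=r'=c=0$ and $\gcd(a_i)=\gcd(b_i)=1$.*
   - *(c) In $S(n)$ only, the pairs $(\hat{\mathfrak h}\cap S(n),\hat{\mathfrak h}'\cap S(n))$ with $p,r,r'\ge1$ and $\sum a_ib_iq_i=0$. Here $r\ge2$ if $\dim A=1$, and $r'\ge2$ if $\dim B=1$.*
3. *In $H(n)$: the pairs $(\tilde H(r),\tilde H(r'))$ with $r+r'=n$ and $r,r'\ge3$.*

**Corollary 2.6.** *Up to automorphisms of $R$ preserving $\mathfrak s$, there are infinitely many reductive dual pairs if and only if $\mathfrak s$ is $\mathfrak{psl}(n|n)$ with $n\ge2$, $\mathfrak{psq}(n)$ with $n\ge4$, $W(n)$ with $n\ge3$, or $S(n)$ with $n\ge6$.*

Section 3 compares Definition 2.1 with other notions of reductivity. Sections 4 and 5 treat the matrix series through associative commutants, following [H, MS]. Section 6 treats the exceptional algebras, and its reduction to Levi subalgebras is in the spirit of [R]. Section 7 linearizes a reductive algebra of vector fields along its orbit, and Section 8 deduces Theorem 2.5. Section 9 proves the corollary.

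## 3. Generalities on reductive subalgebras

We use the super Wedderburn theory (see [W] and [MS, Appendix A]). A semisimple superalgebra is a product of algebras $\operatorname{Mat}(a|b)$ and $Q(k)$. Its supercentre is spanned by its central idempotents, and its derivations are inner. A unital semisimple subalgebra of a simple superalgebra has a semisimple supercommutant and equals its double supercommutant. A unital simple subalgebra splits off as a tensor factor.

For the matrix series, let $\langle\mathfrak h\rangle\subseteq R$ be the unital associative algebra generated by $\mathfrak h$, or by its preimage in the projective cases. Let $E$ be the natural module. If $R=Q(n)$, all subspaces of $E$ are taken stable under the odd operator defining $Q(n)$.

**Lemma 3.1.** *For the matrix series, $\mathfrak h$ is reductive if and only if $\langle\mathfrak h\rangle$ is semisimple.*

*Proof.* Up to isogeny, tori of $K$ act on $E$, preserving the form if there is one.

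Let $T$ be adapted, and suppose that the radical $J$ of $\langle\mathfrak h\rangle$ satisfies $J^k\ne0=J^{k+1}$ with $k\geq1$. Then $F=J^kE$ is a $T$-stable submodule. In the presence of a form it is isotropic, since $J^*=J$. Split the flag $F\subset E$, respectively $F\subseteq F^\perp\subset E$, by a $T$-invariant grading with $F$ in top degree. Then $\mathfrak h$ has nonnegative degrees and $J^k$ has positive degrees. This contradicts adaptedness.

Conversely, suppose $E$ is semisimple. Write it as a sum of simple modules. In the presence of a form, write it instead as an orthogonal sum of pairs of dual isotropic simple modules and a module $E'$ with no nonzero isotropic submodule. Let $T$ scale the simple summands, compatibly with the form, and fix $E'$.

A $T$-invariant grading in which $\mathfrak h$ has nonnegative degrees filters each summand by submodules. So each simple summand has a single degree. The positive part of $E'$ is an isotropic submodule, so $E'$ has degree zero. Hence $\mathfrak h$ has degree zero. ∎

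**Lemma 3.2.** *Suppose $K$ is reductive. Then $\mathfrak h$ is reductive if and only if a homogeneous basis $\mathbf x$ of $\mathfrak h$ has a closed $K$-orbit. In this case its stabilizer is reductive, and $\mathfrak h\cap\mathfrak s^{>0}=0$ for every cocharacter with $\mathfrak h\subseteq\mathfrak s^{\ge0}$.*

*Proof.* By Luna's theorem [L], if a torus $T$ fixes $\mathbf x$, then $K\mathbf x$ is closed exactly when $C_K(T)\mathbf x$ is. If $T$ is adapted, the latter orbit is closed by the Hilbert–Mumford criterion.

Conversely, suppose the orbit is closed, and let $T$ be a maximal torus of the stabilizer. If $\lambda$ commutes with $T$ and $\lim_{t\to0}\lambda(t)\mathbf x$ exists, this limit lies in $C_K(T)\mathbf x$ and is fixed by $\lambda$ and $T$. Maximality forces $\lambda$ into $T$, so $T$ is adapted.

The stabilizer is reductive by Matsushima's theorem. The last assertion holds because every limit of $\mathbf x$ lies in $K\mathbf x$, and so is linearly independent. ∎

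## 4. Dual pairs in the orthosymplectic and periplectic series

*Proof of Theorem 2.2.* Let $(\mathfrak h,\mathfrak h')$ be a reductive dual pair. The algebra $A=\langle\mathfrak h\rangle$ and its supercommutant $B$ are semisimple and $*$-stable. We have $\mathfrak h'=B\cap\mathfrak s$. Since $A\cap\mathfrak s$ supercommutes with $\mathfrak h'$, also $\mathfrak h=A\cap\mathfrak s$.

Two simple factors of $A$ exchanged by $*$ give a Type II summand. The algebras $Q(k)$ have no complex superinvolution, and a superinvolution of $\operatorname{End}(U)$ comes from a homogeneous form, unique up to a scalar [MS, Section 5 and Appendix B]. Therefore a $*$-stable factor gives a Type I summand. So the pair comes from a standard pair.

Now take any standard pair, with its corresponding algebras $A,B$, and put $\mathfrak h=\ker\chi$. A factor $\mathfrak{pe}(1)$ contributes a nonzero ideal of $\mathfrak h$ acting nilpotently, so $\mathfrak h$ is not reductive. A factor $\mathfrak o(2)$ with partner $\mathfrak g(W)$ supercommutes with a copy of $\mathfrak{gl}(W)$. This copy has more elements in $\mathfrak s$ than $\mathfrak g(W)$ does; in the periplectic case, compare odd parts. Both factors are thus excluded.

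For all other factors, $\mathfrak h$ and $A$ generate the same algebra on each simple $A$-module. Indeed, $\mathfrak h$ contains the orthosymplectic and queer factors, and the derived algebras of the others. Hence $\langle\mathfrak h\rangle=A$ unless two distinct simple $A$-modules become isomorphic over $\mathfrak h$, up to parity.

An eigenvector of $\hat{\mathfrak h}/\mathfrak h$ in the space of such isomorphisms shows that the two modules differ by a multiple of $\chi$. There are two cases.

- They belong to different factors. Then both are one-dimensional, so there are two factors $\mathfrak o(1)$, or $\chi$ is a nonzero multiple of $\varepsilon$ or $\varepsilon\pm\varepsilon'$.
- They are $U$ and $U^*$ for one factor. Then a sum of two weights of $U$ is a nonzero multiple of $\chi$. This means that the factor is $\mathfrak{gl}(1)$ or $\mathfrak{gl}(2)$, with $\chi$ proportional to its trace.

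Conversely, each of these conditions produces an isomorphism. So $\langle\mathfrak h\rangle=A$ exactly when $\hat{\mathfrak h}$ is admissible. In that case $\mathfrak h$ is reductive and $\mathcal C(\mathfrak h)=B\cap\mathfrak s$.

Otherwise there is a nonzero $\mathfrak h$-map $\phi:M\to M'$ between distinct $A$-isotypic components. If $M'\ne M^\vee$, then $\phi-\phi^*\in\mathcal C(\mathfrak h)\setminus B$. If $M'=M^\vee$, then $U$ has an even $\mathfrak h$-invariant form and $M\oplus M'=U\otimes(W\oplus W^\vee)$. The nonzero off-diagonal elements of $\mathfrak{pe}(W\oplus W^\vee)$ then lie in $\mathcal C(\mathfrak h)\setminus B$. In neither case is the pair dual. ∎

**Remark 4.1.** Supercommutants and semisimplicity are compatible with complexification. Thus Theorem 2.2 also decides which orthogonal sums of the real pairs in [MS] are reductive dual pairs.

## 5. Dual pairs in the linear and queer series

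For $m\ne n$ we have $R=\mathfrak s\oplus\mathbb C1$, and Theorem 2.3 follows from Lemma 3.1 and Wedderburn theory. The same argument gives the three pairs in $\mathfrak{gl}(1|1)$.

Assume henceforth that $\tau(1)=0$. A tilde denotes the preimage in $\ker\tau$.

The traces on a simple superalgebra form a line, and the trace of a tensor product is the product of the traces. Consequently:

$$\text{if $1$ is a supercommutator in one tensor factor of $e_iRe_i$, then $\tau$ vanishes on the other.}\tag{5.1}$$

**Lemma 5.1.** *Let $\mathfrak h$ be reductive, let $B$ be the supercommutant of $\langle\mathfrak h\rangle$ in $R$, and put*
$$V(\mathfrak h)=\{x\in\langle\mathfrak h\rangle_{\bar1}:[x,\tilde{\mathfrak h}]\subseteq\mathbb C1\}.$$
*Then the preimage of $\mathcal C(\mathfrak h)$ is $(B\cap\ker\tau)\oplus(V(\mathfrak h)\cap\ker\tau)$. If $V(\mathfrak h)\neq0$, then $\tau(B)=0$.*

*Proof.* Suppose $[x,\tilde{\mathfrak h}]\subseteq\mathbb C1$. If $x$ is even, parity and the ordinary trace show that $x\in B$. If $x$ is odd, it induces a derivation of $\langle\mathfrak h\rangle$. This derivation is inner, so $x\in B+V(\mathfrak h)$.

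The supercentre of $\langle\mathfrak h\rangle$ is even. Hence every nonzero $x\in V(\mathfrak h)$ satisfies $[x,y]=1$ for some $y\in\tilde{\mathfrak h}$. The sum is therefore direct, and (5.1) gives $\tau(B)=0$ if such an $x$ exists. ∎

*Proof of Theorem 2.3.* Let $(\mathfrak h,\mathfrak h')$ be a reductive dual pair. Let $e_i$ be the primitive central idempotents of $\langle\mathfrak h\rangle$, and put $V=V(\mathfrak h)\cap\ker\tau$.

For $x\in V$, the element $x^2$ commutes with $\tilde{\mathfrak h}$, so $x^2=\sum q_i(x)e_i$. If $x\ne0$, then $xe_i\ne0$, since $[x,y]=1$ for some $y$. Were $x$ in the radical of $q_i$, the element $xe_i$ would lie in the supercentre of $\langle\mathfrak h'\rangle$, which is even. Thus every $q_i$ is nondegenerate. Splitting off the Clifford algebras gives $\langle\mathfrak h\rangle e_i=A_i\otimes\operatorname{Cl}(V,q_i)$, and we obtain a Clifford datum.

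The elements of $\langle\mathfrak h\rangle$ whose brackets with $V$ are scalar form the space $A+V^\vee$. Therefore $\tilde{\mathfrak h}=(A+V^\vee)\cap\ker\tau$. If $V\ne0$, then $\tau(A)=0$ by (5.1). Since $\tilde{\mathfrak h}$ generates the Clifford factors, it follows that $\tau(V^\vee)=0$.

It remains to decide which data with $\tau(V)=\tau(V^\vee)=0$ give reductive dual pairs. We examine the two summands in Lemma 5.1.

**Step 1: the algebra $\langle\mathfrak h\rangle$.** It equals $\bigoplus A_i\otimes\operatorname{Cl}(V,q_i)$, and so has supercommutant $B$, unless $V=0$ and $A^0=A\cap\ker\tau$ is a proper associative subalgebra.

In that event the bilinear form $\tau(ab)$ on $A$ has rank at most two. Its rank is the total dimension of the factors on which $\tau\ne0$. Since $\tau(1)=0$, these are two factors $\mathbb C$ or one factor $Q(1)$. In both cases $A^0$ is indeed a semisimple subalgebra. So $\mathfrak h$ is always reductive.

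In the first case, the supercommutant acquires off-diagonal elements and the pair is not dual. This is the second half of (D2). In the second case, the supercommutant is obtained from $B$ by replacing $B_i$ with $Q(1)\otimes B_i$. By a dimension count, its intersection with $\ker\tau$ is unchanged exactly when $B_i=\mathbb C$ and $\tau(B)=0$. This gives (D4).

**Step 2: the space $V(\mathfrak h)$.** Let $x\in V(\mathfrak h)\setminus V$. After subtracting an element of $V$, we may assume that $x$ supercommutes with $V^\vee$. Then $x\in A_{\bar1}$ and $[x,A^0]=\mathbb C1$. In particular $x$ commutes with $A^0_{\bar0}$, and every $xe_i$ is nonzero. If $A_{\bar1}\subseteq A^0$, bracketing with elements of a single factor shows that $p=1$.

- Suppose $\tau(A)=0$. Then $A=Q(k)$ and $x$ is a multiple of its odd identity. Since $[x,A_{\bar1}]=A_{\bar0}$, we get $k=1$. This is (D1).
- Suppose $\tau(A)\ne0$ and $\tau$ is even. Then $A=\operatorname{Mat}(k|k)$, and $x$ commutes with $\mathfrak{sl}(k|k)_{\bar0}$. So $k=1$, which is the first half of (D2).
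- Suppose $\tau(A)\ne0$ and $\tau$ is odd. Then $x$ commutes with $A_{\bar0}$, so all factors are queer and $[x,\cdot]$ is injective on $A_{\bar1}$. It maps a hyperplane onto a line, so $A=Q(1)\times Q(1)$. With $d_i=\tau(c_i)$, we find that $d_1d_2\ne0$ and $x\in\mathbb C(d_1c_1-d_2c_2)$. Thus $\tau(x)=0$ exactly in case (D3).

Conversely, each of these cases provides an element of $(V(\mathfrak h)\cap\ker\tau)\setminus V$. The remaining instance of (D1), with $\tau(A)\neq0$, falls under (D4). Hence $\mathcal C(\mathfrak h)=\mathfrak h'$ exactly when $A$ is not degenerate, and symmetry finishes the proof. ∎

## 6. Dual pairs in the exceptional algebras

*Proof of Theorem 2.4(1).* By Lemma 3.2, $(\mathfrak h\cap\mathfrak h')_{\bar0}$ is toral. Both members lie in its supercommutant, a Levi subalgebra $\mathfrak l$. Conversely, both members of a dual pair in $\mathfrak l$ contain the centre of $\mathfrak l$, so they form a dual pair in $\mathfrak s$.

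The algebra $\mathfrak l$ corresponds to a subdiagram of a Dynkin diagram of $\mathfrak s$. By [K], its components give simple algebras or algebras $\mathfrak{gl}(k|k)$. Only $k=1$ occurs, because orthogonal isotropic roots of $\mathfrak s$ are proportional. This gives the stated decomposition.

Supercommutants in a direct sum are computed componentwise. Reductivity is also tested componentwise, by Lemma 3.2 and Luna's theorem. ∎

For part 2, write
$$\mathfrak s_{\bar0}=X_1\oplus\mathfrak k,\qquad \mathfrak s_{\bar1}=\mathbb C^2\otimes V,$$
where $V$ is the orthogonal module of dimension $4$, $7$ or $8$ for $\mathfrak k=\mathfrak{so}_4$, $G_2$ or $\mathfrak{so}_7$.

**Lemma 6.1.** *If $\mathfrak h$ is reductive and $\mathfrak h_{\bar1}\ne0$, then every nonzero odd element of $\mathcal C(\mathfrak h)$ has nonzero square.*

*Proof.* Let $y\ne0$ be odd with $y^2=0$. By results of Duflo and Serganova (see [GHSS]), $y$ is conjugate to an isotropic root vector, and $\ker\operatorname{ad}y/\operatorname{im}\operatorname{ad}y$ is purely even. Thus $y=u\otimes v$ with $v$ a highest weight vector, and
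$$\mathcal C(y)_{\bar1}=[\mathfrak s_{\bar0},y]\subseteq\mathbb C^2\otimes v+u\otimes v^\perp .$$

Take twice a cocharacter defining the parabolic stabilizer of $\mathbb Cv$. If $v$ has degree $m$, then $v^\perp$ has degrees at least $2-m$. Give $\mathbb C^2$ the degrees $\pm(m-1)$, with $u$ positive. Then $\mathcal C(y)\subseteq\mathfrak s^{\ge0}$ and $\mathcal C(y)_{\bar1}\subseteq\mathfrak s^{>0}$. By Lemma 3.2, $\mathfrak h\not\subseteq\mathcal C(y)$. ∎

**Lemma 6.2.** *Up to conjugacy, the nonzero semisimple subalgebras $\mathfrak a\subseteq\mathfrak s_{\bar0}$ with $\mathfrak s_{\bar1}^{\mathfrak a}\ne0$ are the following.*

| $\mathfrak s$ | $\mathfrak a$ | $\mathcal C(\mathfrak a)$ | $\mathcal C(\mathcal C(\mathfrak a))$ |
|---|---|---|---|
| $D(2,1;\alpha)$ | $X_{jk}$ | $O_i$ | $X_{jk}$ |
| $G(3)$ | $X_3$ | $\mathfrak{osp}(3\vert 2)$ | $X_3$ |
| | $\mathfrak{so}_3$, $\mathfrak{sl}_3$ | $O_1$ | $\mathfrak{sl}_3$ |
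| | $X_{13}$ | $O_2$ | $X_{13}$ |
| | $X_{12}$ | $O_3$ | $O_{12}$ |
| $F(4)$ | $X_4$ | $D(2,1;2)$ | $X_4$ |
| | $X_{23}$ | $O_1+X_4$ | $X_{23}$ |
| | $\mathfrak{so}_3$, $\mathfrak{sl}_3$ | $\mathfrak{sl}(2\vert 1)$ | $\mathfrak{sl}_3$ |
| | $G_2$, its principal $\mathfrak{sl}_2$, $X_{23}+X_4$ | $O_1$ | $G_2$ |
| | $X_{13}$ | $O_2+X_4$ | $X_{13}$ |
| | $X_{13}+X_4$ | $O_2$ | $X_{13}+X_4$ |
| | $X_{12}$ | $O_3+O_4$ | $X_{12}$ |
| | $X_{12}+X_4$, $X_{124}$ | $O_3$ | $O_4+X_{12}$ |

*Here $\mathfrak{so}_3$ is the principal subalgebra of $\mathfrak{sl}_3$.*

*Proof.* The list for $D(2,1;\alpha)$ is immediate. Consider the other two algebras.

If $\mathfrak a\subseteq\mathfrak k$, then $V^{\mathfrak a}$ is nondegenerate, so $\mathfrak a$ fixes a non-isotropic vector. Its stabilizer is $\mathfrak{sl}_3$ for $G(3)$ and $G_2$ for $F(4)$. By [D], the proper nonzero semisimple subalgebras of $G_2$ are $\mathfrak{sl}_3$, $\mathfrak{so}_4$ and four classes of $\mathfrak{sl}_2$. This gives the rows with $\mathfrak a\subseteq\mathfrak k$.

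Otherwise $\mathfrak a$ is the sum of $\mathfrak a'=\mathfrak a\cap\mathfrak k$ and the graph of a homomorphism $\phi:X_1\to\mathfrak k$ commuting with $\mathfrak a'$. Moreover, $\mathfrak a'$ must fix a vector in the multiplicity space of the $\phi$-doublet in $V$.

For $G(3)$, doublets occur only when $\phi$ has image $X_2$ or $X_3$, and then $\mathfrak a'=0$.

For $F(4)$, the nonzero nilpotent classes of $\mathfrak{so}_7$ decompose the spin module as
$$2^2+1^4,\qquad 2^4,\qquad 3+2^2+1,\qquad 3^2+1^2,\qquad 4^2,\qquad 7+1,$$
where exponents are multiplicities. Only the first three contain doublets. They correspond to $X_3$, $X_2$ and $X_{24}$, with centralizers $X_2+X_4$, $X_3+X_4$ and $X_3$. The possibilities for $\mathfrak a'$ are $0$ or $X_4$ in the first two cases, and $0$ in the third. We have used that $X_3$ and $X_4$ are interchanged in $SO_7$.

The column $\mathcal C(\mathfrak a)$ is obtained by taking invariants in the decompositions of Section 2. For the subalgebras of $G_2\subset\mathfrak{so}_7$ one also uses $8=1+7$, and $7=1+3+3^*$ under $\mathfrak{sl}_3$. The invariant form is nondegenerate on $\mathcal C(\mathfrak a)$, which determines the odd brackets.

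For the last column, the even part of $\mathcal C(\mathfrak a)$ has no odd invariants unless $\mathcal C(\mathfrak a)=O_3$. Outside this case, the entry is the stabilizer of $\mathcal C(\mathfrak a)_{\bar1}$ in the even centralizer of $\mathcal C(\mathfrak a)_{\bar0}$, and is as displayed.

Finally, $\mathcal C(O_3)$ lies in the simple algebra $\mathcal C(X_3)$ and has even part $X_{12}$. The odd part of $\mathcal C(X_3)$ has $X_{12}$-types $2$ and $4$ in $G(3)$, and types $1$ and $3$ in $F(4)$. Its bracket with $(O_3)_{\bar1}$ lies in $(1,4,2)$, respectively $(1,3,2,2)$. Hence the smaller type supercommutes with $O_3$. The larger type cannot also do so, since $\mathcal C(X_3)$ is generated by its odd part. ∎

*Proof of Theorem 2.4(2).* Suppose $(\mathfrak h\cap\mathfrak h')_{\bar0}=0$ and both members are nonzero.

**Both members even.** These are the dual pairs of semisimple subalgebras of $\mathfrak s_{\bar0}$ in which neither member has odd invariants. They are computed factor by factor. Apart from trivial pairs, $G_2$ contributes $(X_2,X_3)$. By the proof of Theorem 2.2, $\mathfrak{so}_7$ contributes $(X_2,X_3+X_4)$ and $(X_3,X_2+X_4)$. Discarding the combinations with odd invariants leaves the purely even pairs of the theorem.

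**At least one member not even.** Say $\mathfrak h_{\bar1}\ne0$, and put $\mathfrak a=\mathfrak h'_{\bar0}$. By Lemma 6.1, $\mathfrak a\neq0$, and a weight $\mu$ of the centre of $\mathfrak a$ on $\mathfrak h'_{\bar1}$ satisfies $2\mu=0$. So this centre lies in $\mathfrak h\cap\mathfrak h'$ and vanishes. Thus $\mathfrak a$ occurs in Lemma 6.2. If $\mathfrak h'$ is even, we obtain the rows with $\mathcal C(\mathcal C(\mathfrak a))=\mathfrak a$.

Suppose that also $\mathfrak h'_{\bar1}\ne0$. Both even parts are then semisimple, and they cannot both project onto $X_1$. We may assume $\mathfrak a\subseteq\mathfrak k$.

The square of a highest weight vector of $\mathfrak h'_{\bar1}$ is a highest root vector of $\mathfrak a$. The highest roots of $\mathfrak{sl}_3$ and $G_2$ are not twice a weight. Hence $\mathfrak h'$ contains an $\mathfrak{osp}(1|2)$ whose even part $X\subseteq\mathfrak k$ has both invariants and doublets in $V$.

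Up to conjugacy, $X=X_3$ in $G(3)$ or $F(4)$, or $X=X_{23}$ in $F(4)$. The last is impossible: its odd doublets lie in $(2,2,1,2)$ and so have squares in $X_1+X_2+X_4$. For $X=X_3$, a doublet with nonzero square corresponds to a non-isotropic line in the $(X_1+X_2)$-module $(2,2)$. So we may assume $O_3\subseteq\mathfrak h'$.

Now $\mathfrak h\subseteq\mathcal C(O_3)$ has semisimple even part and nonzero odd part. Therefore $\mathfrak h=O_{12}$ in $G(3)$, and $\mathfrak h=O_4$ or $O_4+X_{12}$ in $F(4)$. Up to conjugacy and order, this gives the last pair in each list.

**The converse.** By the above, all listed pairs are dual. Let $\mathfrak h$ be a sum of semisimple Lie algebras and copies of $\mathfrak{osp}(1|2)$. Then $H^1(\mathfrak h,\mathfrak s)=0$ for every homomorphism $\mathfrak h\to\mathfrak s$. All $K$-orbits of such homomorphisms are therefore open, hence closed, and $\mathfrak h$ is reductive.

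For the three other members, a maximal torus $T$ of the partner satisfies $\mathfrak s^T=\operatorname{Lie}T\oplus\mathfrak h$. A simple algebra has no nontrivial nonnegative grading, so $T$ is adapted. ∎

## 7. A normal form for reductive algebras of vector fields

Let $\Lambda=\Lambda(n)$ and $\mathfrak h\subseteq W(n)$. Write $\mathfrak h(0)$ for the space of values of $\mathfrak h$ at the origin, and $\mathfrak h_{\rm iso}\supseteq\mathfrak h_{\bar0}$ for the isotropy algebra.

Evaluation at the origin induces a surjection of $\Lambda$ onto the Grassmann algebra $\mathcal O=\operatorname{Coind}_{\mathfrak h_{\rm iso}}^{\mathfrak h}\mathbb C$. Its kernel $I$ is the largest proper $\mathfrak h$-stable ideal. We regard $\mathcal O$ as the algebra of functions on the orbit of the origin, on which $\mathfrak h$ is transitive.

By a *bundle* we mean an $\mathfrak h$-equivariant $\mathcal O$-module. Nakayama's lemma shows that a bundle is coinduced from its fibre at the origin. Thus bundles are equivalent to $\mathfrak h_{\rm iso}$-modules, and an $\mathfrak h$-stable space of sections vanishing at the origin is zero.

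**Lemma 7.1.** *Let $\mathfrak h\subseteq W(n)$ be reductive.*

1. *There is an equivariant isomorphism $\Lambda\cong\Lambda(y)\otimes\Lambda_{\mathcal O}(N)$, where the $y_j$ are invariant and $N$ is a semisimple bundle with no trivial summand. We denote a basis of $N$ by $\eta$.*
2. *No nonzero ideal of $\mathfrak h$ is spanned by supercommuting odd fields independent at the origin.*
3. *The supercommutant $\mathfrak c$ of $\mathfrak h$ in $W(n)$ is nonnegatively graded by degree in $\eta$. In suitable coordinates, $\mathcal O=\Lambda(x,z)$ and $\mathfrak c^0$ is an algebra $\hat{\mathfrak h}'$ as in (2.1). If $N=0$, then $\mathfrak c=W(y)$.*
4. *If $J$ is a proper $\mathfrak h$-stable ideal, and $Z\in\mathfrak h$ satisfies $Z\Lambda\subseteq J$ and $ZJ\subseteq J^2$, then $Z=0$.*
5. *A nonzero ideal of $\mathfrak h$ acting trivially on $\mathcal O$ contains an even non-nilpotent element.*

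*Proof.* (1) An adapted torus $T$ preserves $I$ and acts trivially on $\mathcal O$. Choose $T$-homogeneous coordinates, some of which generate $I$. Give these degree one and the others degree zero. Then $\mathfrak h$ has nonnegative degrees, hence degree zero. So $\Lambda\cong\Lambda_{\mathcal O}(I/I^2)$ equivariantly.

Next give degree one to the socle of the bundle $I/I^2$, and degree zero to a $T$-stable complementary $\mathcal O$-module. Adaptedness makes the complement $\mathfrak h$-stable, so it is zero. Separating the trivial isotypic component gives (1).

(2) We prove a slightly stronger statement. Let $D_1,\dots,D_k$ be $T$-fixed supercommuting odd fields, independent at the origin, whose span is normalized by $\mathfrak h$. Choose $T$-fixed functions $z_j$ with $D_iz_j=\delta_{ij}$. Give them degree $-1$, and give degree zero to the joint kernel of the $D_i$. Then $\mathfrak h$ has nonnegative degrees, hence degree zero. Therefore $\mathfrak h(0)$ annihilates the $dz_j$, and
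$$D_j(0)\notin\mathfrak h(0).\tag{7.1}$$

(3) We have $\mathfrak c^{-1}=0$, since $N$ has no trivial summand. Also $\mathfrak c^0=W(y)+\Lambda(y)\mathfrak b$, where $\mathfrak b$ consists of the degree zero derivations of $\Lambda_{\mathcal O}(N)$ supercommuting with $\mathfrak h$.

The kernel of $\mathfrak b\to\operatorname{Der}\mathcal O$ is the endomorphism algebra $B=\bigoplus\mathfrak{gl}(b_i)$ of the bundle $N$. It is even, since the fibre of $N$ is purely odd. By transitivity, the image embeds in the purely odd space $\mathfrak h(0)$. Thus $\mathfrak b_{\bar0}=B$ and $[B,\mathfrak b_{\bar1}]=0$. A basis $D_j$ of $\mathfrak b_{\bar1}$ therefore satisfies
$$[D_j,D_k]=-2\sum_iq_i(j,k)e_i .$$
The torus $T$ fixes $\mathfrak b_{\bar1}$. By (7.1), no nonzero element of $\mathfrak b_{\bar1}$ has square zero. This is the condition on the $q_i$.

Choose coordinates $x,z$ on $\mathcal O$ in which $D_j$ acts as $\partial_{z_j}$. The operators $D_j+\sum q_i(j,k)z_ke_i$ supercommute with each other and with $B$. Choosing $\eta$ in their joint kernel, compatibly with $B$, gives (2.1).

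(4) Since $J\subseteq I$, the field $Z$ is zero on $\mathcal O$. It maps $I/I^2$ into the image of $J$ and kills that image. The image has an invariant complement, so $Z$ kills $I/I^2$. By (1), $Z=0$.

(5) Otherwise the ideal acts nilpotently on the semisimple $\mathfrak h_{\rm iso}$-module given by the fibre of $I/I^2$, hence trivially. It is then an $\mathfrak h$-stable space of sections of $\operatorname{End}_{\mathcal O}(I/I^2)$ vanishing at the origin, so it is zero. ∎

**Lemma 7.2.** *The supercommutant of $\hat{\mathfrak h}$ in $W(n)$ is $\hat{\mathfrak h}'$. The same holds for $\hat{\mathfrak h}\cap S(n)$ if $p,r\ge1$ and $\sum a_ib_iq_i=0$.*

*Proof.* Both algebras contain the $\partial_{x_j}$ and the $Q_j$. A field supercommuting with these is determined by the restriction of its coefficients to $x=z=0$.

In the first case, this restriction is invariant under $\sum x_j\partial_{x_j}$ and $A$. So it lies in $\Lambda(y)(\langle\partial_y,\partial_z\rangle+B)$, which is the restriction of $\hat{\mathfrak h}'$.

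In the second case, put $m=\sum a_ib_i$ and use the element $\sum x_j\partial_{x_j}-\frac rme$. Invariance under it excludes $\partial_x$-components and forces degree zero in $\eta$. Since $A=(A\cap\mathfrak{sl}_m)+\mathbb Ce$, we conclude as before. ∎

**Lemma 7.3.** *All the subalgebras listed in Theorem 2.5 are reductive.*

*Proof.* Each acts transitively on its algebra $\mathcal O$, and linearly on a direct sum of simple bundles containing the remaining coordinates. Let $T$ scale these simple bundles. Suppose $\lambda$ commutes with $T$ and $\mathfrak h$ has nonnegative degrees.

The positive part of $\mathcal O$ is $\mathfrak h$-stable and vanishes at the origin, so it is zero. Each simple bundle is generated by its top degree part. After multiplying $\lambda$ by a cocharacter of $T$, we may assume that these top degrees are zero. It suffices to show that $\lambda$ is now trivial.

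Suppose $N=0$. The isotropy representation on the cotangent space of $\mathcal O$ is irreducible, so all coordinates of $\mathcal O$ have the same degree. If this degree were negative, $\mathfrak h$ would consist of affine fields. But $[\mathfrak h_{\bar1},\mathfrak h_{\bar1}]\ne0$ for the listed algebras.

Suppose $N\ne0$ and $\lambda$ is nontrivial. The degree zero subalgebra of $\Lambda$ is $\mathfrak h$-stable and contains a basis of $N$. The isotropy algebra $\mathfrak p$ for this action strictly contains $\mathfrak h_{\rm iso}$. It acts on the purely odd fibre of $N$, so $[\mathfrak p_{\bar1},\mathfrak p_{\bar1}]$ acts trivially there.

Now $\mathfrak p$ contains some $Z=\sum v_j\partial_{x_j}+Q\ne0$ with $Q\in\langle Q_j\rangle$. If $v=0$, then $Z^2$ acts nontrivially on the fibre, by the condition on the $q_i$. If $v_j\ne0$, the same is true of $[Z,x_ja]$ for $0\ne a\in A\cap\mathfrak h$. When $A\cap\mathfrak h=0$, we have $r\ge2$ and use $a=x_k\partial_{x_k}-e/m$ with $k\ne j$ instead. Each case is a contradiction. ∎

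## 8. Dual pairs in the Cartan series

Let $(\mathfrak h,\mathfrak h')$ be a reductive dual pair with nonzero members, and put $\mathfrak h$ in the form of Lemma 7.1. Since $\mathfrak h'\subseteq\mathfrak c$, it preserves the ideal $(\eta)$. Lemma 7.1(4), applied to $\mathfrak h'$, gives
$$\mathfrak h'\cap\mathfrak c^{>0}=0.\tag{8.1}$$

### The series $W(n)$

Here $\mathfrak h'=\mathfrak c$. By (8.1) and Lemma 7.2, the pair is (2.1). If $p=0$, Lemma 7.1(2) excludes $r=1$ and $r'=1$. Lemmas 7.2 and 7.3 give the converse. This proves Theorem 2.5(1).

### The series $S(n)$ and $\tilde S(n)$

Now $\mathfrak s$ is the algebra preserving a volume form $\rho$. Let $\rho_0$ be the lowest component of $\rho$ for the total degree in $(y,\eta)$. Then $\rho=f\rho_0$, where $f$ and $\rho_0$ are $\mathfrak h$-invariant.

Let $\mathcal E$ be the Euler field in these variables, and $\ell$ their number. If $g$ is an even invariant of degree $k$, then $g\mathcal E$ supercommutes with $\mathfrak h$ and has divergence $(k-\ell)g$. Exponentiating such fields, we may arrange that $f=1+\delta$, where $\delta$ has top degree $\ell$. The same argument with $\mathfrak h=0$ shows that a volume form defines $S(n)$ or $\tilde S(n)$ according as its integral is zero or not.

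Let $\mathfrak c_*$ be the $\rho_0$-divergence-free part of $\mathfrak c$. It is graded by degree in $\eta$, and
$$\mathfrak h'=(1-\delta)\mathfrak c_* .$$

**Case $N=0$.** Then $\mathfrak h'$ is the algebra preserving a volume form in $y$. By Lemma 7.1(3), its supercommutant in $W(n)$ is $W(x)$. So $\mathfrak h$ is the algebra preserving a volume form in $x$. Lemma 7.1(2) excludes $S(1)$ and $S(2)$, and we obtain (a). The converse follows from Lemmas 7.3 and 7.1(3).

**Case $N\ne0$.** By (8.1), $\mathfrak c_*\subseteq\hat{\mathfrak h}'$. Each $D_j$ lies in $\mathfrak c_*$, because its divergence is an odd invariant in $\mathcal O$.

We claim that $\delta\mathfrak c_*=0$. If $r'>0$, write $\delta=y_1\cdots y_{r'}\delta'$. Then $\delta'\partial_{y_1}$ is an element of $\mathfrak c_*$ of positive degree, so $\delta=0$. If $r'=0$, then $\delta B=0$ by degree. Also $D_j\delta=0$ by parity, since the invariants of top degree span at most a line. So $\delta D_j\in\mathfrak c_*$, and it vanishes because its degree is positive. Thus $\mathfrak h'=\mathfrak c_*$.

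Write $\rho_0=\varphi(x,z)\,\mathrm{vol}$. The equations $\operatorname{div}D_j=0$ read
$$\partial_{z_j}\log\varphi=\pm\sum_{i,k}a_ib_i\,q_i(j,k)z_k .$$
On applying $\partial_{z_k}$, the left side becomes antisymmetric in $j,k$ and the right side symmetric. Hence $\sum a_ib_iq_i=0$ and $\varphi=\varphi(x)$. Rescaling $\eta$ by a power of $\varphi$ makes $\rho_0$ standard. Then
$$\mathfrak h'=\hat{\mathfrak h}'\cap S(n),\qquad \mathfrak h\subseteq\hat{\mathfrak h}\cap S(n).$$

Let $\theta$ be the product of all the $\eta$. If $r=0$, the fields $\theta\partial_{y_j}$ and $\theta D_j$ lie in $\mathfrak c_*$, which forces $r'=c=0$. If $r'=0$, the fields $\theta\partial_{x_j}$ and $\theta Q_j$ preserve $\rho$ and supercommute with $\mathfrak h'$. They would lie in $\mathfrak h$, which has degree zero, so $r=c=0$.

Thus either $r,r'\ge1$ and $\delta=0$, or $r=r'=c=0$. In both cases $\hat{\mathfrak h}\cap S(n)$ lies in $\mathfrak s$, so it equals $\mathfrak h$. In the first case Lemma 7.1(2) excludes $r=\dim A=1$ and $r'=\dim B=1$. This gives (c), and Lemmas 7.2 and 7.3 give its converse.

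**The linear pairs.** It remains to decide when the divergence-free fields supercommuting with $A\cap\mathfrak{sl}_n$ are all linear.

On a homogeneous invariant field of degree $k$, where $-1\le k\le n-1$, the algebra $A$ acts by $\frac kn\sum b_i\operatorname{tr}_i$. This character must be integral. So if $d=\gcd(b_i)$ equals $1$, then $k=0$ and the field lies in $B$.

If $d>1$, take $k=n/d$ and $m_i=b_i/d$. By the skew Cauchy formula, the invariant functions of degree $k$ form the space
$$\bigotimes_i\mathbb S_{(a_i^{m_i})}\mathbb C^{b_i},$$
where $\mathbb S$ denotes a Schur functor. The invariant fields of degree $k$ form the sum, over $j$, of the same product with its $j$-th factor replaced by
$$\mathbb S_{(a_j^{m_j},1)}\mathbb C^{b_j}\otimes(\mathbb C^{b_j})^* .$$
By Pieri's rule, the second space is strictly larger than the first, unless $p=1$, $a_1=1$ and $b_1=2$. That would mean $n=2$. So the divergence has a nonzero kernel in degree $k$, and the pair is not dual. By symmetry we obtain (b), which completes the proof of Theorem 2.5(2).

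### The series $H(n)$

Here $\mathfrak s=\{H_F:\int F=0\}$, where $H_F=\{F,\cdot\}$. The kernel of the Berezin integral is $\{\Lambda,\Lambda\}$, so it is the same in all Darboux coordinates. The algebra of invariants is
$$\mathcal I=\Lambda^{\mathfrak h}=\Lambda(y)\otimes\bigoplus_k\mathcal I_k,\qquad \mathcal I_k=(\Lambda^k_{\mathcal O}N)^{\mathfrak h}.$$
We have $\mathcal I_0=\mathbb C$ and $\mathcal I_1=0$, and $\mathcal I_k$ has parity $k$.

The field $H_F$ lies in $\mathfrak c$ exactly when $\mathfrak hF\subseteq\mathbb C$. Decomposing by degree, this means that $F\in\mathcal I\oplus\mathcal Z$, where $\mathcal Z=\{F\in\mathcal O_{\bar1}:\mathfrak hF\subseteq\mathbb C\}$. By (8.1),
$$F\in\mathcal I\cap(\eta)^3,\quad\textstyle\int F=0\quad\Longrightarrow\quad F=0.\tag{8.2}$$

In Steps 1–3 we suppose that $\mathcal I\ne\Lambda(y)$ and derive a contradiction.

**Step 1: a semisimple element of rank two.** The fields $H_F$ with $F\in\mathcal I\cap(\eta)$ and $\int F=0$ form an ideal $\mathfrak n$ of $\mathfrak h'$. They map $\Lambda$ into $(\eta)$, so they act trivially on the orbit of $\mathfrak h'$.

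If $r'>0$, then $\dim\mathcal I\cap(\eta)\ge2$, so $\mathfrak n\ne0$. If $r'=0$, then $\mathfrak n=\mathfrak h'_{\bar0}$, and (8.1) embeds $\mathfrak h'$ in $B+\langle D_j\rangle$. Nonzero odd elements then have nonzero central squares, so again $\mathfrak n\ne0$.

By Lemma 7.1(5), some even element of $\mathfrak n$ has a nonzero semisimple part $H_t$. We normalize $t(0)=0$. The field $H_t$ supercommutes with $\mathfrak h$ and maps $\Lambda$ into $(\eta)$, so $t\in\mathcal I\cap(\eta)^2$. In Darboux coordinates $\xi$ diagonalizing $H_t$, the function $t$ is quadratic. Since $n\ge5$, (8.2) gives $t^2=0$. So $t=\xi_1\xi_2$ up to a scalar, where $\xi_1,\xi_2$ is a hyperbolic pair.

**Step 2: $r'=0$.** Let $f\in\mathcal I$ be odd with $df(0)\ne0$. We claim that $\int ft\ne0$.

Otherwise both $H_t$ and $H_{ft}=fH_t+tH_f$ lie in $\mathfrak h'$. Use the grading from the proof of Lemma 7.1(1) for $\mathfrak h'$. In this grading both fields have degree zero, while $t$ has degrees at least two. Taking positive components gives
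$$f_+H_t+tH_f=0,$$
where $f_+$ is the positive part of $f$. Now $df(0)$ lies in the span of the $dy$, whereas $d\xi_1,d\xi_2$ lie in the span of the $d\eta$. Hence $\{f,\xi_j\}$ is invertible for some $j>2$. Applying the last equation to $\xi_j$ gives $t=0$. This proves the claim, which implies $r'\le1$.

Suppose $r'=1$. For $F\in\mathcal I_k$, one of $F$ and $yF$ has zero integral by parity. So (8.2) gives $\mathcal I_k=0$ for $k\ge3$. Then $t\mathcal I_2=0$, and therefore $\mathcal I_2\subseteq(\xi_1,\xi_2)$.

Let $f=\bar f+tg$ be the component of $y$ of weight zero for $H_t$, where $\bar f,g\in\Lambda(\xi_3,\dots,\xi_n)$. Then $d\bar f(0)=dy(0)\neq0$. Since $\{f,f\}\in\mathbb C+\mathcal I_2$, the bracket $\{\bar f,\bar f\}$ is constant. By the Darboux–Carathéodory theorem, $\bar f$ is linear in suitable Darboux coordinates. Then $ft$ is cubic and has zero integral, contradicting the claim.

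**Step 3: the contradiction.** Now $\mathfrak h'_{\bar0}=\mathfrak n$ is the isotropy algebra of $\mathfrak h'$, and it commutes with $\mathfrak h'_{\bar1}$. By Lemma 7.1(1) and (5), it acts faithfully and semisimply on the cotangent space. By Step 1, its semisimple elements have rank at most two. It is therefore a standard $\mathfrak{so}_2$ or $\mathfrak{so}_3$.

Nonzero odd elements have nonzero central squares, so $\dim\mathfrak h'_{\bar1}\le1$ in the first case and $\mathfrak h'_{\bar1}=0$ in the second. The normal form of $\mathfrak h'$ thus has at least $n-3$ invariant coordinates. Its bundle $N'$ has rank two or three and trivial top exterior power, which gives a further invariant. This contradicts Step 2 with the two members exchanged. Hence $\mathcal I=\Lambda(y)$.

**Step 4: splitting.** Let $0\ne F\in\langle y_j\rangle\oplus\mathcal Z$. Then $H_F(0)\ne0$. Suppose that $\{F,y_j\}(0)=0$ for all $j$.

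By Lemma 7.1(3), $H_F(0)=D(0)$ for some nonzero $D\in\langle D_j\rangle$, and $H_F^2$ acts on the fibre of $N$ as $D^2\ne0$. On the other hand, $\{F,F\}$ is an even element of $\mathcal I=\Lambda(y)$. So $H_F^2$ maps $\Lambda$ into $(y)$ and acts trivially on that fibre, a contradiction.

Thus $F\mapsto(\{F,y_j\}(0))_j$ is injective. It follows that $\mathcal Z=0$ and that $\Lambda(y)$ is a nondegenerate Poisson subalgebra. Darboux's theorem gives a Poisson decomposition $\Lambda=\Lambda(x)\otimes\Lambda(y)$, and $\mathfrak h'=\tilde H(r')$. By Lemma 7.1(3), $\mathfrak h=\tilde H(r)$, and by Lemma 7.1(2), $r,r'\ge3$.

The converse follows from Lemmas 7.3 and 7.1(3). This completes the proof of Theorem 2.5. ∎

## 9. Finiteness

*Proof of Corollary 2.6.* The only continuous parameters in Theorems 2.2–2.5 are the quadratic forms. They occur only for $\mathfrak{psl}$, $\mathfrak{psq}$, $W$ and $S$. We exhibit infinite families with $\dim V=1$ or $c=1$.

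- For $\mathfrak{psl}(n|n)$, take $p=n$, $A_i=\mathbb C$ and $B_i=Q(1)$, with arbitrary nonzero $q_i$.
- For $\mathfrak{psq}(n)$ with $n\ge4$, take $p=n$ and $V=\mathbb C\sum\beta_ic_i$, where $c_i$ is the odd identity of the $i$-th block. The conditions are $\sum\beta_i=\sum\beta_i^{-1}=0$. They hold for the tuple consisting of $\beta$, $-\beta$ and the $(n-2)$-th roots of unity.
- For $W(n)$, take $r=r'=0$ and $p=n-1$.
- For $S(n)$ with $n\ge6$, take $r=r'=1$, $p=n-3$ and $\sum q_i=0$.

In the first two families, $\tilde{\mathfrak h}_{\bar1}$ is a line. The spectrum of the square of a generator, up to scale, is an invariant of the pair. In the last two, use the linear part of $Z^2$, for any odd $Z\in\mathfrak h$ with $0\ne Z(0)\in\mathfrak h'(0)$. In each family this invariant takes infinitely many values.

For $\mathfrak{psq}(3)$, continuous parameters would require $p\ge2$ and $V\neq0$. One block is then $Q(1)$, so $\dim V=1$, and the equations $\tau(V)=\tau(V^\vee)=0$ leave finitely many possibilities. For $S(n)$ with $n\le5$, the only case with $c>0$ has $n=5$, $c=1$, $p=2$ and $q_1=-q_2$. It is unique up to scaling. ∎

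## References

[D] E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30 (1952).

[G1] M. Gaetz, *An explicit classification of dual pairs in exceptional Lie algebras*, arXiv:2410.02030.

[G2] M. Gaetz, *Dual pairs in $PGL(n,\mathbb C)$*, arXiv:2410.09625.

[GHSS] M. Gorelik, C. Hoyt, V. Serganova and A. Sherman, *The Duflo–Serganova functor, vingt ans après*, J. Indian Inst. Sci. 102 (2022).

[H] R. Howe, *$\theta$-series and invariant theory*, Proc. Sympos. Pure Math. 33, Part 1 (1979).

[K] V. G. Kac, *Lie superalgebras*, Adv. Math. 26 (1977).

[L] D. Luna, *Adhérences d'orbite et invariants*, Invent. Math. 29 (1975).

[LS] D. Leites and I. Shchepochkina, *The Howe duality and Lie superalgebras*, arXiv:math/0202181.

[MS] A. Merino and H. Salmasian, *Classification and double commutant property for dual pairs in an orthosymplectic Lie supergroup*, arXiv:2208.09746.

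[R] H. Rubenthaler, *Les paires duales dans les algèbres de Lie réductives*, Astérisque 219 (1994).

[Ri] R. W. Richardson, *Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups*, Duke Math. J. 57 (1988).

[S] M. Seo, *Centralizers associated with minimal nilpotent elements in the exceptional Lie superalgebras $F(4)$ and $G(3)$*, arXiv:2611.38414.

[W] C. T. C. Wall, *Graded Brauer groups*, J. Reine Angew. Math. 213 (1964).
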